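# An elementary proof of the asymptotics of $r(K_{n,n},C_4,3)$ and $r(K_n,K_4,5)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give one short, self-contained proof that $r(K_{n,n},C_4,3)\sim 2n/3$, $r(K_n,K_4,5)\sim 5n/6$ and $r(K_n,C_4,3)\sim n/2$, with a power saving in each error term. Earlier proofs analyse a random greedy process or use the conflict-free hypergraph matching theorem. Ours uses lines in affine spaces, a pair of linear equations modulo 7, and one union bound.

## 1. Introduction

Let $r(G,H,q)$ be the least number of colours in an edge-colouring of $G$ in which every copy of $H$ receives at least $q$ colours.

**Theorem 1.** *With $\delta=1/4000$,*

- **(a)** $r(K_{n,n},C_4,3)=2n/3+O(n^{1-\delta})$;
- **(b)** $r(K_n,K_4,5)=5n/6+O(n^{1-\delta})$;
- **(c)** $r(K_n,C_4,3)=n/2+O(n^{1-\delta})$.

**Previous work.** Axenovich, Füredi and Mubayi [1] proved the lower bound in (a) and asked for the asymptotics. Erdős and Gyárfás [5] did the same for (b). Bennett, Cushman, Dudek and Prałat [2] first obtained the asymptotics in (b), by analysing a coloured triangle removal process.

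Joos and Mubayi [7] proved (a), reproved (b) and outlined (c), each with an unspecified $\delta>0$. Lane and Morrison [10] generalised (a) and (c). These proofs colour most edges using the conflict-free hypergraph matching theorem of Glock, Joos, Kim, Kühn and Lichev [6] (see also Delcourt and Postle [4]), and finish with the local lemma. The shortest previous route known to us is through a theorem of Joos, Mubayi and Smith [8], which packages both stages and itself rests on [6].

**What is new.** The contribution is the proof, which relies on no outside result. It uses no matching theorem, nibble, random process, concentration inequality or local lemma. It also gives an explicit $\delta$, which we have not optimised.

The main difficulty in all three problems is to avoid 4-cycles coloured red, blue, red, blue. If these cycles are allowed, nearly optimal colourings can be written down explicitly (Lemma 3). The new step is that a suitable blow-up removes all such cycles while barely changing the ratio of colours to vertices (Lemma 4).

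To see why, take such a cycle $v_1v_2v_3v_4$ and replace each $v_j$ by a copy of $\mathbb Z_7$ with variable $x_j$. Split red into seven shades, given by $x_1+2x_2$ above $v_1v_2$ and by $x_3+2x_4$ above $v_3v_4$. Split blue into seven shades, given by $x_3-2x_2$ above $v_2v_3$ and by $x_1-2x_4+1$ above $v_4v_1$. A two-coloured cycle above $v_1v_2v_3v_4$ would need
$$x_1+2x_2-x_3-2x_4=0\quad\text{and}\quad x_1+2x_2-x_3-2x_4=-1,$$
so there is none. Random linear rules have this effect with constant probability. Hence logarithmically many coordinates deal with all the cycles at once.

**Borrowed ideas.** The shapes of the colour classes and the reduction in Lemma 2 come from [1, 2, 5, 7]. Lemma 3(b) uses Bose's triple systems [3]. Inflating blocks by the lines of a plane is the standard product construction of design theory. Mixing linear rules to avoid two-coloured 4-cycles is in the spirit of the Latin squares without $2\times2$ subsquares of Kotzig, Lindner and Rosa [9].

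## 2. Templates

A *piece* of an edge-colouring is a connected component, with at least one edge, of a colour class. A piece is *large* if it has at least two edges. A 4-cycle is *alternating* if it has exactly two colours and opposite edges have equal colours.

A colouring of $K_m$ or $K_{m,m}$ is a *template* if

- **(T1)** every piece is a triangle or a star with at most three edges;
- **(T2)** two distinct large pieces share at most one vertex.

A template on $K_m$ is *strong* if in addition

- **(T3)** every large piece is a two-edge path $vuw$, and no edge at its centre $u$ has the colour of $vw$.

**Lemma 2.** *In a template with no alternating 4-cycle, every 4-cycle has at least three colours. If the template is also strong, every $K_4$ has at least five colours.*

*Proof.* Consider a non-alternating 4-cycle with at most two colours. Either it contains a monochromatic three-edge path, contradicting (T1), or it consists of two monochromatic two-edge paths of different colours with the same ends, contradicting (T2).

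Now suppose a $K_4$ in a strong template has at most four colours. Any three of its edges form a connected graph, so no colour appears three times. Hence two colours appear twice each, and each of them forms a path or a perfect matching. Two paths contradict (T2). Two matchings form an alternating 4-cycle. Finally, the only perfect matching edge-disjoint from a path $vuw$ consists of $vw$ and an edge at $u$, which contradicts (T3). ∎

**Lemma 3.** *For every integer $s\ge1$:*

- **(a)** *$K_{m,m}$ with $m=2\cdot4^s$ has a template with $2m/3+2/3$ colours;*
- **(b)** *$K_m$ with $m=3^{s+1}$ has a strong template with $5m/6+3/2$ colours;*
- **(c)** *$K_m$ with $m=3^s$ has a template with $(m-1)/2$ colours.*

*Proof.* **(c)** Take vertex set $\mathbb F_3^s$, and colour each edge by the direction of the affine line containing it. The pieces are the triangles formed by the lines.

**(b)** Take vertex set $\mathbb F_3^s\times\mathbb Z_3$, and number the points of each affine line of $\mathbb F_3^s$ by $1,2,3$. We use three disjoint palettes. For each line $L$, each $z\in L$ and each $i\in\mathbb Z_3$, write $L=\{x,y,z\}$ and

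- give both edges of the path $(x,i),(z,i+1),(y,i)$ the colour (direction of $L$, number of $z$ in $L$);
- give the edge $(x,i)(y,i)$ the colour $z$.

Any two vertices with different first coordinates lie in exactly one of these triangles. The remaining edges have the form $(x,i)(x,i+1)$; give such an edge the colour $i$.

Each colour of the first kind forms vertex-disjoint two-edge paths, and every other colour forms a matching. The triangles are edge-disjoint, which gives (T2). The colour $z$ does not appear at any vertex of $\{z\}\times\mathbb Z_3$, which gives (T3). The number of colours is $3(3^s-1)/2+3^s+3=5m/6+3/2$.

**(a)** We first build a small gadget. The set $W=\mathbb F_3^2\setminus\{0\}$ consists of four antipodal pairs $\{d,-d\}$. Take a left and a right copy of $W$. For each vertex $d$ on either side, form the star joining $d$ to the three vertices $y$ on the other side with $\det(d,y)=1$. These stars have the following properties.

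1. They partition the left–right edges $xy$ with $y\ne\pm x$, since exactly one of $\det(x,y)$ and $\det(y,x)$ equals 1.
2. Each star has exactly one vertex from each antipodal pair.
3. The four stars centred at the copies of $d$ and $-d$ are vertex-disjoint.
4. Two stars share at most one vertex. Indeed, common vertices on opposite sides would form a common edge. Two vertices of a star on the same side are linearly independent leaves $y,y'$, and the equations $\det(d,y)=\det(d,y')=1$ determine the centre.

Colour each star by the antipodal pair of its centre. This uses four colours.

Now let each side of $K_{m,m}$ be $\mathbb F_4^s\times\{\pm1\}$. For each affine line $L$ of $\mathbb F_4^s$, identify $L\times\{\pm1\}$ with $W$ so that the sets $\{z\}\times\{\pm1\}$ are the antipodal pairs. Place the gadget on the left and right copies of $L\times\{\pm1\}$, using a separate palette of four colours for each direction. The remaining edges join a left vertex $(z,\varepsilon)$ to a right vertex $(z,\varepsilon')$. Colour them by $\varepsilon\varepsilon'$, which gives two matchings in two new colours.

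Parallel lines are disjoint, so by property 3 the large pieces are exactly the gadget stars. For stars on the same line, (T2) is property 4. For stars on different lines it follows from property 2, since the lines share at most one point. The number of colours is $4(4^s-1)/3+2=2m/3+2/3$. ∎

## 3. Removing the alternating 4-cycles

**Lemma 4.** *Let $m\ge2$, and suppose $G=K_m$ (respectively $K_{m,m}$) has a template $c$ with $k$ colours. Let $N=7^tM$, where $t$ and $M$ are integers with $7^t\ge m^{1800}$, $M\ge7$ and $\gcd(M,30)=1$. Then $K_{mN}$ (respectively $K_{mN,mN}$) has a template with at most $(k+M)N$ colours and no alternating 4-cycle. If $c$ is strong, so is the new template.*

*Proof.* We work in the ring $R=\mathbb Z_7^t\times\mathbb Z_M$, in which $1,\dots,6$ are units. The factor $\mathbb Z_M$ serves only to make $N=|R|$ adjustable.

### Step 1: the colouring

For each piece $K$ of $c$ we choose three functions $p_K,a_K,b_K:V(K)\to R$. We drop the subscript when $K$ is clear.

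If $K$ is a star, let $p$ be 0 at the centre and take distinct values from $\{1,2,3\}$ at the leaves. (For a single edge, either end may be the centre.) If $K$ is a triangle, let $p$ take the values $0,1,3$.

Choose $b_K$ uniformly at random. Choose each of the $t+1$ coordinates of $a_K$ uniformly among the functions $f:V(K)\to\{\pm1,\pm2,\pm3\}$ such that $|f(u)|\ne|f(v)|$ for every edge $uv$ of $K$. All these choices are independent.

The following elements are units of $R$, because each of their coordinates is represented by a nonzero integer of absolute value at most 6:

- **(U1)** $p(v)-p(u)$, for distinct $u,v\in V(K)$;
- **(U2)** $p(v)+p(w)-2p(u)$, for edges $uv,uw$ of $K$, where $v=w$ is allowed;
- **(U3)** $a(u)$ and $a(u)\pm a(v)$, for each edge $uv$ of $K$.

The new vertex set is $V(G)\times R$. For $v\in V(K)$, draw the vertex $(v,x)$ as the point
$$P_K(v,x)=\bigl(p(v),\ a(v)x+b(v)\bigr)\in R^2 .$$
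A *line* of *slope* $\sigma$ is a set $\{(X,\sigma X+\tau):X\in R\}$, where $\sigma,\tau\in R$. By (U1), for distinct $u,v\in V(K)$ the points $P_K(u,x)$ and $P_K(v,y)$ lie on a unique line. When $uv$ is an edge of $K$, we write the slope of this line as
$$\sigma_{uv}(x,y)=\frac{a(v)y+b(v)-a(u)x-b(u)}{p(v)-p(u)},\tag{1}$$
and we give the edge $(u,x)(v,y)$ the colour $\bigl(c(uv),\sigma_{uv}(x,y)\bigr)$. This uses at most $kN$ colours. In the bipartite case it colours every edge.

If $G=K_m$, the *inner* edges $(v,x)(v,y)$ remain. For nonzero $d\in R$, let $h(d)$ be the absolute value of the first nonzero coordinate of $d$, where residues are represented by integers of least absolute value. Give $(v,x)(v,y)$ the colour $\bigl(x+y,\,h(x-y)\bigr)$ from a new palette. This uses at most $MN$ further colours, and each of them forms a matching.

### Step 2: it is a template

Let $K$ be a piece of $c$ and let $\Lambda$ be a line. Since $a(v)$ is a unit, for each $v\in V(K)$ there is exactly one $x$ with $P_K(v,x)\in\Lambda$. These vertices $(v,x)$ carry a monochromatic copy $K_\Lambda$ of $K$, and every non-inner edge lies in such a copy.

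Distinct lines of the same slope are disjoint, and so are distinct pieces of $c$ of the same colour. Hence the new pieces are exactly the copies $K_\Lambda$ and the single inner edges. This proves (T1).

Suppose large pieces $K_\Lambda$ and $K'_{\Lambda'}$ share two vertices. These lie above distinct vertices of $G$, so $K=K'$ by (T2) for $c$. Then $\Lambda=\Lambda'$ by uniqueness of the line through the two points. This proves (T2).

If $c$ is strong, every new large piece is a copy of a path $vuw$ as in (T3). The edge joining its ends has a colour with first entry $c(vw)$, and no such colour appears at a vertex above $u$. So (T3) is inherited.

### Step 3: an alternating 4-cycle must lie above one in $G$

Let $(v_1,x_1),\dots,(v_4,x_4)$ be the vertices, in order, of an alternating 4-cycle in the new colouring. Opposite edges are both inner or both non-inner. We rule out three cases.

*All four edges are inner.* Then all the $v_j$ are equal, $x_1+x_2=x_3+x_4$, and $x_1+x_4=x_3+x_2$. Adding gives $2x_1=2x_3$, so two vertices of the cycle coincide, a contradiction.

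*Exactly two edges are inner.* Say $v_1=v_2=u$ and $v_3=v_4=v$. Put $d=x_1-x_2$ and $d'=x_4-x_3$. The two non-inner edges have equal slopes, so (1) gives $a(u)d=a(v)d'$. Thus $d$ and $d'$ have their first nonzero coordinate in the same position $i$. The two inner edges have equal colours, so $d_i'=\pm d_i$. Hence $(a(u)\mp a(v))_i\,d_i=0$, contradicting (U3).

*No edge is inner, and $c(v_1v_2)=c(v_2v_3)$.* Then the closed walk $v_1v_2v_3v_4$ lies in one piece $K$. Since $K$ has no 4-cycle, we may assume $v_1=v_3$. The points $P_K(v_j,x_j)$ are joined cyclically by lines of slopes $\sigma,\sigma',\sigma,\sigma'$, where $\sigma\ne\sigma'$. Write $p_j=p(v_j)$. Summing the changes in the second coordinate around the cycle gives
$$
\begin{aligned}
0&=\sigma(p_2-p_1)+\sigma'(p_1-p_2)+\sigma(p_4-p_1)+\sigma'(p_1-p_4)\\
&=(\sigma-\sigma')(p_2+p_4-2p_1),
\end{aligned}
$$
contradicting (U2).

Therefore no edge is inner, and $c(v_1v_2)=c(v_3v_4)\ne c(v_2v_3)=c(v_4v_1)$. In particular the $v_j$ are distinct and form an alternating 4-cycle of $G$. Moreover,
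$$\sigma_{v_1v_2}(x_1,x_2)=\sigma_{v_3v_4}(x_3,x_4),\qquad \sigma_{v_2v_3}(x_2,x_3)=\sigma_{v_4v_1}(x_4,x_1).\tag{2}$$

### Step 4: the union bound

Steps 2 and 3 hold for every outcome of the random choices. It remains to find an outcome in which, for every alternating 4-cycle of $G$, the system (2) has no solution in $R^4$.

Fix such a cycle. Its four edges lie in four different pieces, because adjacent edges have different colours and no piece contains two disjoint edges. So the four random functions in (2) are independent.

Fix also one of the $t$ coordinates $\mathbb Z_7$ of $R$. There are 24 pairs $(\lambda,\mu)$ of nonzero residues with $\lambda\ne\pm\mu$. For an edge $uv$, this coordinate of $(a(u),a(v))$ is uniform on these pairs, by symmetry. The same is therefore true of the coefficients of $x$ and $y$ in (1). The constant term of (1) is uniform and independent of these coefficients.

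Thus, in this coordinate, (2) takes the form
$$\alpha\cdot\xi=\beta,\qquad \alpha'\cdot\xi=\beta'\qquad(\xi\in\mathbb Z_7^4).\tag{3}$$
Here $\alpha,\alpha',\beta,\beta'$ are independent, and $\beta,\beta'$ are uniform in $\mathbb Z_7$. The vectors $\alpha$ and $\alpha'$ are uniform in, respectively,
$$
\begin{aligned}
S&=\{\gamma\in(\mathbb Z_7\setminus\{0\})^4:\ \gamma_1\ne\pm\gamma_2,\ \gamma_3\ne\pm\gamma_4\},\\
S'&=\{\gamma\in(\mathbb Z_7\setminus\{0\})^4:\ \gamma_2\ne\pm\gamma_3,\ \gamma_4\ne\pm\gamma_1\}.
\end{aligned}
$$
Both sets have size $24^2=576$ and are closed under multiplication by nonzero scalars. A 4-cycle has 18 proper vertex-colourings with colours $1,2,3$, so $|S\cap S'|=18\cdot2^4=288$.

The system (3) is inconsistent if $\alpha'=\lambda\alpha$ and $\beta'\ne\lambda\beta$ for some $\lambda\ne0$. This event has probability
$$\frac{288}{576}\cdot\frac{6}{576}\cdot\frac67=\frac1{224}.$$

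The $t$ coordinates are independent, so (2) is solvable with probability at most $e^{-t/224}$. Since $7^t\ge m^{1800}$ and $\ln7<2$, we have $t>900\ln m$, so this probability is less than $m^{-4}$. The graph $G$ has fewer than $m^4$ four-cycles. Hence some outcome makes all the systems (2) unsolvable. ∎

## 4. Proof of Theorem 1

### Upper bounds

Let $\rho=2/3$, $5/6$ or $1/2$ in case (a), (b) or (c), and let $n$ be large. Lemma 3 gives an $m$ with $n^{1/2000}\le m\le4n^{1/2000}$ and a template with at most $\rho m+2$ colours, which is strong in case (b).

Choose the integer $t$ with
$$\sqrt m\le\frac{n}{7^tm}<7\sqrt m .$$
Then $7^t>n/(7m^{3/2})\ge m^{1800}$, as $n$ is large. Let $M$ be the least integer with $M\ge n/(7^tm)$ and $M\equiv1\pmod{30}$, and put $N=7^tM$. Then $7\le M<7\sqrt m+30$ and
$$n\le mN\le n+30\cdot7^tm\le\bigl(1+30m^{-1/2}\bigr)n .$$

By Lemmas 4 and 2, the graph $K_{mN,mN}$ or $K_{mN}$ has a colouring of the required kind with at most
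$$(\rho m+2+M)N=\bigl(\rho+O(m^{-1/2})\bigr)mN=\rho n+O(n^{1-1/4000})$$
colours. Restrict it to a copy of $K_{n,n}$ or $K_n$.

### Lower bounds

For completeness we include the known counting arguments [1, 5, 7]. Let $n\ge4$, and consider a colouring of the required kind with $k$ colours.

**(a)** A three-edge path closes to a 4-cycle, so it cannot be monochromatic. Hence the pieces are stars, say with $e_1,e_2,\dots$ edges. We have $\sum e_j=n^2$ and $\sum(e_j+1)\le2nk$. No two stars have two common leaves, so $\sum\binom{e_j}2\le2\binom n2\le n^2$. Every integer $e\ge1$ satisfies
$$3(e+1)+\binom e2-5e=\frac{(e-2)(e-3)}2\ge0.$$
Summing over the stars gives $6nk+n^2\ge5n^2$, so $k\ge2n/3$.

**(b)** A piece with three or more edges, or two large pieces with two common vertices, would give a $K_4$ with at most four colours. So every large piece is a two-edge path, the edge joining its ends is a one-edge piece, and different paths give different edges. If $n_j$ denotes the number of pieces with $j$ edges, then $n_1\ge n_2$. Therefore
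$$nk\ge2n_1+3n_2\ge\frac53(n_1+2n_2)=\frac53\binom n2,$$
so $k\ge5(n-1)/6$.

**(c)** There is no monochromatic three-edge path, so every piece is a star or a triangle. Each colour class therefore has at most $n$ edges, and $k\ge(n-1)/2$. ∎
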